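\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[Fractional Laplacian in cyclidic domains]{Expansions for the Green function and the Poisson kernel of the fractional Laplacian in cyclidic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem for $(-\Delta)^s$, $s>0$, by separation of variables in the interior of every nonsingular cyclide in $\R^n$. For $0<s<1$ this gives the exit distribution of the isotropic stable process. The expansions are in terms of internal and external cyclidic harmonics of order $s$, which are products of solutions of one Fuchsian equation. For spherical shells, solid tori and pairs of balls this is Heun's equation. We also determine the Martin kernel of a circular cone and its degree of homogeneity.
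\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The Dirichlet problem for the fractional Laplacian,
\begin{equation}\label{1:Dirichlet}
(-\Delta)^s u=g\quad\text{in }D,\qquad u=0\quad\text{in }\R^n\setminus D,
\end{equation}
can be solved by an orthogonal expansion when $D$ is the unit ball. Let $Q(x)=1-|x|^2$, $Q_+=\max(Q,0)$, and
\[ G(x)=Y(x)P_m^{(s,\,l+n/2-1)}(2|x|^2-1), \]
where $Y$ is a homogeneous harmonic polynomial of degree $l$ and $P_m^{(a,b)}$ is a Jacobi polynomial. Then \cite{DKK}
\begin{equation}\label{1:eigen}
(-\Delta)^s(Q_+^sG)=\mu\, G\quad\text{in }D,
\end{equation}
where $\mu$ is a quotient of gamma functions. The functions $G$ form an orthogonal basis of $L^2(D,Q^s\,dx)$, so the Green function of \eqref{1:Dirichlet} takes the form
\begin{equation}\label{1:Green}
\mathcal G_D(x,x')=Q(x)^sQ(x')^s\sum \frac{G(x)G(x')}{\mu\,\|G\|^2}.
\end{equation}

We prove \eqref{1:eigen} and \eqref{1:Green}, for all $n\ge2$ and $s>0$, when $D=\{Q>0\}$ is the interior of an arbitrary nonsingular cyclide. This class of quartic hypersurfaces includes the boundaries of spherical shells, solid tori and pairs of balls. Its general member has no continuous symmetry. The internal harmonics $G$ are now products of solutions of a Fuchsian differential equation, and $\mu$ is, up to an explicit factor, a connection coefficient of that equation. For $0<s<1$ we expand the Poisson kernel, which is the density of the position at which the isotropic $2s$-stable process leaves $D$, in products of internal and external harmonics. For $s=2$ we obtain the solution of the clamped plate problem. The formulas are explicit in the same sense as expansions in Lam\'e functions: the accessory parameters are eigenvalues of a boundary value problem for an ordinary differential equation, and we do not give them in closed form.

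Closed formulas for the ball are due to Boggio (1905) \cite{Boggio} for integer $s$, and to Riesz (1938) \cite{Riesz} for $0<s<1$; see also \cite{BGR,DG}. Half-spaces and complements of balls follow by inversion. It has been a long-standing problem to go substantially beyond these domains. Since the operator is nonlocal, even the spherical shell is not elementary: rotational symmetry leads to integral equations instead of differential equations. The situation for cones is similar. Their Martin kernel is homogeneous, and its degree determines which moments of the exit time are finite \cite{BB}. For circular cones the degree has been characterized by an eigenvalue problem for a partial differential equation \cite{DeBlassie,TTV}, and its asymptotic behavior is known for narrow cones \cite{BSS} and as $s\to1$ \cite{TTV}.

The other exact solutions of which we are aware include the following. For ellipses and ellipsoids there are identities of type \eqref{1:eigen} involving polynomials \cite{AJS,Rostovtsev}. Strips are studied in \cite{BMR}. For $s=1$ the use of cyclidic coordinates goes back to B\^ocher \cite{Bocher}. For $s=\frac12$ and $n=2$, problem \eqref{1:Dirichlet} is a mixed problem for Laplace's equation in $\R^3$, and coordinates adapted to a flat ring \cite{BCV,Poole} or to a plane sector \cite{KL} are classical. We know of no earlier solution by separation of variables, for general $s$, in a shell, a torus or a circular cone.

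Our method is modeled on that of Cohl and Volkmer \cite{CV}, who expanded the reciprocal distance in $\R^3$ in 5-cyclidic harmonics. They obtain global solutions by selecting Frobenius solutions on the degenerate coordinate surfaces, represent the external harmonics as integrals of the internal ones, and conclude by completeness. We carry out this plan one dimension higher, for the extension of Caffarelli and Silvestre \cite{CS}, viewed as an eigenvalue equation on hyperbolic space \cite{GZ}. The coordinates are chosen so that $D$ and its complement are both degenerate coordinate surfaces. The nonlocal exterior condition then amounts to the choice of an exponent at a regular singular point. The separable coordinates on hyperbolic space \cite{Kalnins} and the associated commuting operators \cite{Gaudin,Kuznetsov,Sklyanin} are known. What we add is that these operators commute with $f\mapsto(-\Delta)^s(Q_+^sf)$. Diagonalizing an integral operator through a commuting differential operator is familiar from prolate spheroidal functions \cite{SP}.

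Section 2 describes the coordinates, and Section 3 contains the commutation theorem. In Section 4 we define the harmonics and prove their completeness, the relation \eqref{1:eigen} and the integral representation. The expansions, our main results, follow in Section 5 and are specialized in Section 6. Circular cones, the only singular cyclides that we treat, are the subject of Section 7.

\section{Cyclidic coordinates}\label{coordinates}
Let $n\ge2$. All functions are real-valued. We fix a polynomial
\begin{equation}\label{2:Q}
Q(x)=\alpha|x|^4+|x|^2\,(v\cdot x)+q(x),\qquad \alpha<0,\quad v\in\R^n,\quad \deg q\le2,
\end{equation}
such that $D:=\{Q>0\}$ is nonempty and $\nabla Q\ne0$ wherever $Q=0$. Then $D$ is a bounded open set, and its smooth boundary is called a nonsingular cyclide.

On $V:=\R\times\R^n\times\R$ we use the Lorentz form given by $\ip zz=|z'|^2-z_0z_{n+1}$ for $z=(z_0,z',z_{n+1})$. We set
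\[ \xi(x,y):=(1,x,|x|^2+y^2),\qquad \xi(x):=\xi(x,0), \]
so that
\begin{equation}\label{2:distance}
\ip{\xi(x,y)}{\xi(x,y)}=-y^2,\qquad -2\ip{\xi(x,y)}{\xi(x')}=|x-x'|^2+y^2 .
\end{equation}
The future null cone consists of the positive multiples of the vectors $\xi(x)$ and $(0,0,1)$. Since $Q$ is a quadratic form in $1,x,|x|^2$, there is a linear map $B$, self-adjoint for the Lorentz form, such that $Q(x)=\ip{\xi(x)}{B\xi(x)}$. We also write $Q(z):=\ip z{Bz}$ for $z\in V$.

\begin{lemma}\label{2:l1}
There is a $B$-invariant orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_k$, where $V_1,\dots,V_k$ are positive definite eigenspaces with eigenvalues $b_1<\dots<b_k$, and either
\begin{itemize}
\item[(a)] $V_0$ is a timelike line with eigenvalue $b_*\in(b_1,b_k)\setminus\{b_1,\dots,b_k\}$, or
\item[(b)] $V_0$ can be identified with $\C$ in such a way that $\ip zz=\operatorname{Re}z^2$ and $B$ is multiplication by a nonreal number $b_*$.
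\end{itemize}
\end{lemma}
\begin{proof}
If $\xi(x)$ were an eigenvector of $B$, then $Q$ and $\nabla Q$ would vanish at $x$. If $(0,0,1)$ were an eigenvector, then $\alpha=0$. Hence there is no null eigenvector, and every real eigenspace is definite. Let $V_1,\dots,V_k$ be the positive definite ones and $V_0$ their orthogonal complement. By the spectral theorem, $V_0$ has no nonzero positive definite invariant subspace.

If $V_0$ contains an eigenvector, this vector is timelike, so its orthogonal complement in $V_0$ is zero. On the null cone we then have $Q(z)=\sum_{i\ge1}(b_i-b_*)|z^{(i)}|^2$, where $z^{(i)}$ denotes the component of $z$ in $V_i$. As $Q$ takes both signs, (a) follows.

Otherwise $V_0$ contains an invariant plane with nonreal eigenvalues. This plane is nondegenerate, since its radical would be an invariant line, and it is not definite. So it is Lorentzian and equals $V_0$. Identify it with $\C$ so that $B$ is multiplication by $b_*$. Self-adjointness gives $\ip zz=\operatorname{Re}(cz^2)$, and a change of scale makes $c=1$.
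\end{proof}

Let $n_i:=\dim V_i$ and $I_j:=(b_j,b_{j+1})$ for $0\le j\le k$, where $b_0:=-\infty$ and $b_{k+1}:=\infty$. We define
\[ J:=\{j: b_*\notin I_j\},\quad J_+:=J\setminus\{k\},\quad J_-:=J\setminus\{0\},\quad N:=\#J. \]
Note that $0,k\in J$. The polynomial
\[ \omega(t):=\det\big((t-B)|_{V_0}\big)\prod_{i=1}^k(t-b_i) \]
has degree $N+1$ and simple roots. Our coordinates are the zeros of
\begin{equation}\label{2:Phi}
\Phi(t,z):=\ip z{(t-B)^{-1}z}=\frac{\ip zz}{t}+\frac{Q(z)}{t^2}+O(t^{-3}).
\end{equation}
We use them on the hyperboloid $\Sigma:=\{\xi(x,y)/y: y>0\}$ and on the sections $\Sigma_\pm$ of the future null cone where $Q(z)=\pm1$.

\begin{lemma}\label{2:l2}
Let $(M,J',\epsilon)$ be one of $(\Sigma,J,-1)$, $(\Sigma_+,J_+,1)$, $(\Sigma_-,J_-,-1)$, and let $M'$ be the set of $z\in M$ with $z^{(i)}\ne0$ for $1\le i\le k$. For $z\in M'$,
\begin{equation}\label{2:roots}
\Phi(t,z)=\frac{\epsilon}{\omega(t)}\prod_{j\in J'}(t-t_j),\qquad t_j\in I_j .
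\end{equation}
The numbers $t_j$ and the vectors $z^{(i)}/|z^{(i)}|$ define a diffeomorphism of $M'$ onto the product of the intervals $I_j$, $j\in J'$, and the unit spheres of $V_1,\dots,V_k$. Moreover,
\begin{equation}\label{2:tangent}
|z^{(i)}|^2=\frac{\prod_{j\in J'}|t_j-b_i|}{|\omega'(b_i)|},\qquad
\frac{\partial z}{\partial t_j}=\frac12(t_j-B)^{-1}z .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{2:Phi}, $\omega\Phi$ is a polynomial of degree $\#J'$ with leading coefficient $\epsilon$. The residue of $\Phi$ at $b_i$ is $|z^{(i)}|^2>0$. Together with \eqref{2:Phi}, this shows that $\Phi$ changes sign in each $I_j$, $j\in J'$. This proves \eqref{2:roots}.

Conversely, prescribe the $t_j$ and the unit vectors. The residue at $b_i$ of the right-hand side of \eqref{2:roots} has constant sign on $\prod I_j$, and it is positive because $M'\neq\emptyset$. It determines $z^{(i)}$. The residue at $b_*$ must equal $\ip{z^{(0)}}{z^{(0)}}$ in case (a), where it is negative for the same reason, and $\frac12(z^{(0)})^2$ in case (b). It determines $z^{(0)}$ up to sign. Expansion at $t=\infty$ shows that $\ip zz=-1$ if $M=\Sigma$, and that $\ip zz=0$, $Q(z)=\pm1$ if $M=\Sigma_\pm$. In particular, $z^{(0)}$ is timelike, and exactly one choice of sign makes $z$ future directed. Finally, the residue at a root $b$ of $\omega$ depends on $t_j$ only through the factor $t_j-b$. This gives \eqref{2:tangent}.
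\end{proof}

The cyclidic coordinates of $x\notin\partial D$ are those of $\eta:=|Q(x)|^{-1/2}\xi(x)\in\Sigma_\pm$. They are defined on a dense open set of full measure. The metric induced on $\Sigma_+$ is $Q^{-1}|dx|^2$. By \eqref{2:tangent} and the resolvent identity, the vectors $\partial\eta/\partial t_j$ are orthogonal to each other and to the spheres, and their squared lengths are $-\frac14\partial_t\Phi(t_j,\eta)$. Hence, on $D$,
\begin{equation}\label{2:volume}
Q^{-n/2}dx=2^{1-N}\prod_{\substack{i,j\in J_+\\ i<j}}(t_j-t_i)\ \prod_{i=1}^k|\eta^{(i)}|^{n_i-1}\prod_{j\in J_+}\frac{dt_j}{|\omega(t_j)|^{1/2}}\ d\sigma,
\end{equation}
where $d\sigma$ is the product of the surface measures on the spheres (counting measure if $n_i=1$).

\section{Operators commuting with the fractional Laplacian}\label{commuting}
Fix $s>0$. Let $\cH:=L^2(D,Q^s\,dx)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and define
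\[ Tf:=(-\Delta)^s(Q_+^sf)\big|_D,\qquad f\in C^\infty(\bar D). \]
Let $\tH^r$ be the space of $u\in H^r(\R^n)$ with support in $\bar D$. We use three known results on smooth bounded open sets. The first two are due to Grubb \cite{Grubb} (the transmission property, and Theorems 4.4 and 5.4 there). The third is Hardy's inequality \cite[Section 1.4.4]{Grisvard}.
\begin{itemize}
\item[(R1)] If $f\in C^\infty(\bar D)$, then $Q_+^sf\in\tH^s$ and $Tf\in C^\infty(\bar D)$.
\item[(R2)] If $u\in\tH^s$ and $(-\Delta)^su|_D\in H^r(D)$ with $r\ge0$, then $u$ belongs to $\tH^{r+2s-\epsilon}+Q_+^sH^{r+s-\epsilon}(D)$ for $0<\epsilon<s$.
\item[(R3)] Multiplication by $Q^{-r}$ is bounded from $\tH^r$ to $L^2(D)$ for $r\ge0$.
\end{itemize}

\begin{lemma}\label{3:l1}
The eigenvalues of $T$ are positive, its eigenspaces are finite-dimensional, and $\cH$ is their orthogonal sum. The expansion of any $f\in C^\infty(\bar D)$ in an orthogonal basis of eigenfunctions converges in $C^\infty(\bar D)$.
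\end{lemma}
\begin{proof}
By (R3) with $r=s/2$, the embedding of $\tH^s$ in $L^2(D,Q^{-s}dx)$ factors through $\tH^{s/2}$, so it is compact. Therefore, for $g\in\cH$, problem \eqref{1:Dirichlet} has a unique weak solution $u\in\tH^s$, and $Sg:=Q^{-s}u$ defines a compact operator on $\cH$. Since $(Sg,\tilde g)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}\tilde u\,dx$, this operator is self-adjoint, positive and injective. By (R3) it maps $\cH$ into $L^2(D)$.

The Leibniz rule and (R3) show that multiplication by $Q^{-s}$ maps $\tH^{r+s}$ into $H^r(D)$ for $r\in\N_0$, and then for all $r\ge0$ by interpolation. So (R2) and the closed graph theorem show that $S$ is bounded from $H^r(D)$ to $H^{r+s/2}(D)$. Thus $S^{m+1}$ is bounded from $\cH$ to $H^{ms/2}(D)$, and the eigenfunctions of $S$ lie in $C^\infty(\bar D)$. On this space $S$ and $T$ are inverse to each other, by (R1). For the last statement, apply $S^{m+1}$ to the expansion of $T^{m+1}f$ in $\cH$.
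\end{proof}

A function of $x$ can be regarded as a function on the null cone which is homogeneous of any prescribed degree. The conformal covariance of the fractional Laplacian \cite{Branson,GZ} states that $(-\Delta)^s$, acting on compactly supported distributions, is the restriction of an operator from distributions of degree $s-\frac n2$ to distributions of degree $-s-\frac n2$ which commutes with the orthochronous Lorentz group and its Lie algebra. The pairing $\int uf\,dx$ of these two degrees is Lorentz invariant.

We give the elements of $\cH$ the degree $-s-\frac n2$. Then $Q_+^sf$ has degree $s-\frac n2$, and $\cH=L^2(\Sigma_+)$. The group
\[ K:=O(V_1)\times\dots\times O(V_k) \]
preserves $Q$. So it acts orthogonally on $\cH$ and commutes with $T$.

By Lemma \ref{2:l1} there are complex linear coordinates $\zeta_1,\dots,\zeta_{n+2}$ in which $\ip zz=\sum\zeta_a^2$ and $Q(z)=\sum\beta_a\zeta_a^2$. With $r_a:=(t-\beta_a)^{-1}$ and $L_{ab}:=\zeta_a\partial_b-\zeta_b\partial_a$ we define
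\begin{equation}\label{3:L}
\cL(t):=\sum_{a<b}r_ar_bL_{ab}^2 .
\end{equation}
Expanding the squares and setting $E:=\sum r_a\zeta_a\partial_a$, we find
\begin{equation}\label{3:L2}
\cL(t)=\Phi\sum_a r_a\partial_a^2-\sum_{a,b}r_ar_b\zeta_a\zeta_b\partial_a\partial_b-\Big(\sum_a r_a\Big)E+\sum_ar_a^2\zeta_a\partial_a .
\end{equation}
For real $t$ this operator is real, since it is expressed in terms of $(t-B)^{-1}$ and the Lorentz form. It preserves degrees and is tangent to the null cone and to $\Sigma$.

The operators $\cL(t)$ commute with each other. Indeed, for distinct $\beta_a$ we have $\cL(t)=\sum_a r_a\sum_{b\ne a}L_{ab}^2/(\beta_a-\beta_b)$. The inner sums are Gaudin's Hamiltonians \cite{Gaudin,Kuznetsov}, which commute because $[L_{ab}^2,L_{ac}^2+L_{bc}^2]=0$. Repeated $\beta_a$ are covered by continuity.

\begin{thm}\label{3:t1}
The operators $\cL(t)$ on $C^\infty(\bar D)$ are symmetric in $\cH$, and they commute with $T$ and with $K$.
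\end{thm}
\begin{proof}
Let $\Gamma(g,f):=\Phi\sum r_a\partial_ag\,\partial_af-(Eg)(Ef)$, and let $f$ be smooth and homogeneous of degree $d$. Since $\beta_ar_a=tr_a-1$, we have on the null cone
\[ EQ=2t\Phi,\qquad \Gamma(Q,f)=2\Phi\,(tEf-df)-2t\Phi\, Ef=-2d\,\Phi f . \]
In the same way $\Gamma(Q,Q)=-4\Phi Q$, and \eqref{3:L2} gives $\cL(t)Q=-2(n+2)\Phi$. For $d=-s-\frac n2$ the chain rule yields
\begin{align*}
\cL(t)\big(F(Q)f\big)-F(Q)\cL(t)f
&=F'(Q)\big(2\Gamma(Q,f)+f\cL(t)Q\big)+F''(Q)\Gamma(Q,Q)f\\
&=-4\Phi f\,\big(QF''(Q)+(1-s)F'(Q)\big).
\end{align*}
Because $\nabla Q\ne0$ on $\partial D$, this holds in the sense of distributions for $F(Q)=Q_+^s$. In that case $QF'=sF$, so the last factor vanishes, and
\begin{equation}\label{3:key}
\cL(t)(Q_+^sf)=Q_+^s\,\cL(t)f\quad\text{on all of }\R^n .
\end{equation}
We apply $(-\Delta)^s$ to \eqref{3:key}, use conformal covariance, and restrict to $D$. This gives $\cL(t)Tf=T\cL(t)f$. Next we pair \eqref{3:key} with a smooth function $g$. As each $L_{ab}$ is skew for the pairing, we get $(f,\cL(t)g)=(\cL(t)f,g)$. Finally, $K$ commutes with $B$, and hence with \eqref{3:L2}.
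\end{proof}

We now pass to $\Sigma$. With $\gamma:=\pi^{-n/2}\Gamma(\frac n2+s)/\Gamma(s)$, where $\Gamma(\cdot)$ is the gamma function, we define
\begin{equation}\label{3:E}
\cE f(z):=\gamma\int_D\big(-2\ip z{\xi(x')}\big)^{-\frac n2-s}\,Q(x')^sf(x')\,dx',\qquad z\in\Sigma .
\end{equation}
We also set
\begin{equation}\label{3:c}
\begin{aligned}
e_s(r)&:=r^s,& c_s&:=\frac{\Gamma(-s)}{4^s\Gamma(s)}&&\text{if }s\notin\N,\\
e_s(r)&:=r^s\log r,& c_s&:=\frac{(-1)^{s+1}}{4^ss!\,(s-1)!}&&\text{if }s\in\N .
\end{aligned}
\end{equation}

\begin{lemma}\label{3:l2}
The map $\cE:C^\infty(\bar D)\to C^\infty(\Sigma)$ commutes with $K$ and with $\cL(t)$. For $x\in D$ there is a polynomial $P$ with $P(0)=Q(x)^sf(x)$ such that, as $y\to0^+$,
\begin{equation}\label{3:asy}
y^{s-\frac n2}\,\cE f\big(\xi(x,y)/y\big)=P(y^2)+\big(c_s\,Tf(x)+o(1)\big)e_s(y^2).
\end{equation}
\end{lemma}
\begin{proof}
The integral \eqref{3:E} is the inner product of $f$ with a Lorentz invariant kernel. The operator $L_{ab}^2$ acts in the same way on both arguments of this kernel. So the first statement follows from Theorem \ref{3:t1}.

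Let $u=Q_+^sf$. By \eqref{2:distance}, the left-hand side of \eqref{3:asy} equals
\begin{equation}\label{3:CS}
\gamma\int_{\R^n}\frac{y^{2s}\,u(x')}{(|x-x'|^2+y^2)^{\frac n2+s}}\,dx' .
\end{equation}
This convolution has the Fourier multiplier $2^{1-s}r^sK_s(r)/\Gamma(s)$, where $r$ is $y$ times the length of the frequency and $K_s$ is the modified Bessel function. Near $r=0$ the multiplier is an even polynomial with constant term $1$ plus $(c_s+o(1))e_s(r^2)$. This proves the asymptotic formula for $u\in C_c^\infty(\R^n)$. If $u$ vanishes near $x$, the formula is immediate from \eqref{3:CS}, because the kernel of $c_s(-\Delta)^s$ off the diagonal is $\gamma|x-x'|^{-n-2s}$ for $s\notin\N$, and zero for $s\in\N$. Our $u$ is a sum of two functions of these types.
\end{proof}

\section{Cyclidic harmonics of order $s$}\label{harmonics}
Let $\ell=(\ell_1,\dots,\ell_k)\in\N_0^k$, where $\ell_i\le1$ if $n_i=1$. Let $\cY_\ell$ be the span of the products $\prod Y_i(z^{(i)})$, where $Y_i$ is a homogeneous harmonic polynomial of degree $\ell_i$ on $V_i$. We give $\cY_\ell$ the inner product of $L^2(d\sigma)$, and we put
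\[ \nu:=\frac n4+\frac12\sum_{i=1}^k\ell_i . \]
Consider the Fuchsian equation
\begin{equation}\label{4:Fuchs}
w''+\Big(\frac12\tr(t-B)^{-1}+\sum_{i=1}^k\frac{\ell_i}{t-b_i}\Big)w'+\frac{\lambda(t)}{\omega(t)}\,w=0,
\end{equation}
where
\begin{equation}\label{4:lambda}
\lambda(t)=\big(\nu^2-\tfrac14s^2\big)t^{N-1}+\lambda_{N-2}t^{N-2}+\dots+\lambda_0
\end{equation}
contains $N-1$ real accessory parameters. The exponents at $b_i$ are $0$ and $1-\ell_i-\frac12n_i$, so the solutions analytic at $b_i$ form a one-dimensional space. At infinity the solutions behave like $|t|^{-\nu\pm s/2}$.

We call $\lambda$ an \emph{eigenvalue belonging to $\ell$} if, for each of the $N-1$ indices $j\in J_+$, equation \eqref{4:Fuchs} has a solution $w_j\ne0$ on $I_j$ which is analytic at the finite end points of $I_j$, and
\begin{equation}\label{4:w0}
w_0(t)\sim|t|^{-\nu-s/2}\quad\text{as }t\to-\infty .
\end{equation}
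On the remaining interval $I_k$ let $w_k\ne0$ be a solution which is analytic at $b_k$. For large $t$,
\begin{equation}\label{4:wk}
w_k(t)=t^{-\nu+s/2}\big(A(1/t)+e_s(1/t)\,\tilde A(1/t)\big),
\end{equation}
where $A$, $\tilde A$ are analytic at $0$. We will see that $A(0)\ne0$. We normalize $w_k$ by $A(0)=1$, and define the connection coefficient
\[ \kappa=\kappa_{\ell,\lambda}:=\tilde A(0). \]
For $Y\in\cY_\ell$ the internal and external cyclidic harmonics of order $s$ are
\begin{align}
G_{\lambda,Y}(x)&:=Q(x)^{-\nu-s/2}\,Y(\xi(x))\prod_{j\in J_+}w_j(t_j),&& x\in D,\label{4:G}\\
H_{\lambda,Y}(x)&:=|Q(x)|^{-\nu-s/2}\,Y(\xi(x))\prod_{j\in J_-}w_j(t_j),&& x\notin\bar D,\label{4:H}
\end{align}
at first at the points where the coordinates $t_j$ of $x$ are defined. By the \emph{system of harmonics} we mean the family obtained when $\ell$ takes all its values, $\lambda$ runs through the eigenvalues belonging to $\ell$, and $Y$ runs through an orthonormal basis of $\cY_\ell$.

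\begin{lemma}\label{4:l1}
The system of internal harmonics is orthogonal in $\cH$. With $p(t):=|\det(t-B)|^{1/2}\prod_i|t-b_i|^{\ell_i}$ we have
\begin{equation}\label{4:norm}
\|G_{\lambda,Y}\|^2=\frac{2^{1-N}}{\prod_{i}|\omega'(b_i)|^{\ell_i+(n_i-1)/2}}\,
\det\Big(\int_{I_j}t^m\,w_j^2\,\frac{p}{|\omega|}\,dt\Big)_{j\in J_+,\ 0\le m\le N-2}.
\end{equation}
\end{lemma}
\begin{proof}
On $\Sigma_+$ we have $G_{\lambda,Y}=Y(\eta)\prod w_j(t_j)$. So \eqref{4:norm} follows from \eqref{2:tangent}, \eqref{2:volume} and Vandermonde's determinant. The integrals converge because the integrands are $O(|t-b_i|^{-1/2})$ at $b_i$ and $O(|t|^{-2-s})$ at $-\infty$.

Harmonics with different $\ell$ or $Y$ are orthogonal by integration over the spheres. Let $\lambda\ne\tilde\lambda$ belong to the same $\ell$. The inner product of $G_{\lambda,Y}$ and $G_{\tilde\lambda,Y}$ is given by \eqref{4:norm} with $w_j\tilde w_j$ in place of $w_j^2$. Equation \eqref{4:Fuchs} reads $(pw')'+\lambda pw/\omega=0$, and $p(w_j\tilde w_j'-w_j'\tilde w_j)$ tends to zero at both ends of $I_j$. Hence
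\[ \int_{I_j}\big(\lambda(t)-\tilde\lambda(t)\big)w_j\tilde w_j\frac p{|\omega|}\,dt=0,\qquad j\in J_+ . \]
Since $\lambda-\tilde\lambda$ is a nonzero polynomial of degree at most $N-2$, the determinant vanishes.
\end{proof}

\begin{thm}\label{4:t1}
For every eigenvalue $\lambda$ we have $A(0)\ne0$ in \eqref{4:wk}. The internal harmonics extend to functions in $C^\infty(\bar D)$, and their system is an orthogonal basis of $\cH$. Moreover, $\kappa_{\ell,\lambda}/c_s>0$,
\begin{equation}\label{4:eigen}
(-\Delta)^s\big(Q_+^sG_{\lambda,Y}\big)=\frac{\kappa_{\ell,\lambda}}{c_s}\,G_{\lambda,Y}\quad\text{in }D,
\end{equation}
and
\begin{equation}\label{4:ext}
\cE G_{\lambda,Y}(z)=Y(z)\prod_{j\in J}w_j(t_j),\qquad z\in\Sigma'.
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{3:l1} and Theorem \ref{3:t1}, $\cH$ is an orthogonal sum of finite-dimensional spaces $X\subset C^\infty(\bar D)$, each irreducible under $K$, on which $T$ acts by a scalar $\mu>0$ and $\cL(t)$ acts by a scalar $\Lambda(t)$. Fix such a space $X$.

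\emph{Step 1: the differential equation.} By \eqref{3:asy}, $\cE$ is injective. The group $K$ acts on $\Sigma'$ only through the spheres. The space $L^2(d\sigma)$ is the sum of the $\cY_\ell$, which are absolutely irreducible and pairwise inequivalent. Schur's lemma, applied for each fixed $(t_j)$, shows that
\[ \cE X=\{Y(z)F: Y\in\cY_\ell\} \]
for some $\ell$ and a smooth function $F$ of the variables $t_j$, $j\in J$.

Let $W=YF\ne0$. By Lemma \ref{3:l2}, $\cL(t)W=\Lambda(t)W$ for every $t$. At a given point we may take $t=t_j$, and then $\Phi=0$ in \eqref{3:L2}. From \eqref{2:tangent} we obtain $\partial\zeta_a/\partial t_j=\frac12r_a\zeta_a$ and $\partial^2\zeta_a/\partial t_j^2=-\frac14r_a^2\zeta_a$. Therefore, the chain rule gives
\begin{equation}\label{4:sep}
\frac{\partial^2W}{\partial t_j^2}+\frac12\tr(t_j-B)^{-1}\frac{\partial W}{\partial t_j}+\frac14\Lambda(t_j)W=0,\qquad j\in J .
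\end{equation}

By \eqref{3:L}, $\Lambda$ is a real rational function. It has at most simple poles at the eigenvalues of $B|_{V_0}$ and at most double poles at the $b_i$. The coefficient of $(t-b_i)^{-2}$ in $\cL(t)$ is the Laplacian of the unit sphere of $V_i$, which multiplies $W$ by $-\ell_i(\ell_i+n_i-2)$. On functions of degree $d$ on the null cone, $\sum_{a<b}L_{ab}^2$ equals $-d(d+n)$. So $t^2\Lambda(t)\to\frac14n^2-s^2$ as $t\to\infty$. Thus \eqref{4:sep} has the exponent $\ell_i/2$ at $b_i$, and its solutions behave like $|t|^{-n/4\pm s/2}$ at infinity. By \eqref{2:tangent}, $Y(z)$ depends on $t_j$ through the factor $\prod_i|t_j-b_i|^{\ell_i/2}$. Removing this factor removes the double poles. Hence $F$ satisfies \eqref{4:Fuchs} in each variable, with one and the same $\lambda$ of the form \eqref{4:lambda}.

\emph{Step 2: the end points.} Let $b_i$ be a finite end point of $I_j$. Keep all coordinates fixed except $t_j$ and the direction of $z^{(i)}$. By the proof of Lemma \ref{2:l2}, $t_j=b_i\pm C|z^{(i)}|^2$ with $C>0$, and the other components of $z$ are analytic in $t_j$ at $b_i$. So $W$ is a smooth function of $z^{(i)}$ near $0$. A solution of \eqref{4:Fuchs} which is not analytic at $b_i$ would make $W$ unbounded if $n_i\ge2$. If $n_i=1$, it would give $W$ a singularity of the type $|z^{(i)}|$ or $\operatorname{sgn}z^{(i)}$. Therefore $F$ is analytic in $t_j$ at $b_i$.

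Now let $t_0\to-\infty$ with the other coordinates fixed. Then $|t_0|^{-1/2}z$ converges to a future null vector $\eta$. Comparison of \eqref{2:Phi} and \eqref{2:roots} gives $Q(z)=\sum_jt_j+\text{const}$, so $Q(\eta)=-1$. Hence $\eta$ is not a multiple of any $\xi(x')$ with $x'\in\bar D$, and $-\ip\eta{\xi(x')}$ has a positive lower bound on $\bar D$. By \eqref{3:E}, $W=O(|t_0|^{-n/4-s/2})$, that is, $F=O(|t_0|^{-\nu-s/2})$.

We have shown that $\lambda$ is an eigenvalue belonging to $\ell$, and that $F$, as a function of each $t_j$, is a multiple of $w_j$. So we may take $F=\prod_{j\in J}w_j(t_j)$.

\emph{Step 3: the boundary values.} Let $f\in X$ satisfy $\cE f=YF\ne0$. Let $x\in D$ be a point whose coordinates are defined, and take $z=\xi(x,y)/y$. The coordinates of $z$ are the roots of
\begin{equation}\label{4:poly}
\omega(t)\Phi(t,\xi(x,y))=-y^2t^N+\big(Q(x)+O(y^2)\big)t^{N-1}+\cdots,
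\end{equation}
whose coefficients are polynomials in $y^2$. By the implicit function theorem, $y^2t_k$ and the $t_j$, $j\in J_+$, are analytic in $y^2$ at $0$. Their values there are $Q(x)$ and the coordinates of $x$. By \eqref{4:wk}, the left-hand side of \eqref{3:asy} equals
\[ (y^2t_k)^{-\nu+s/2}\,Y(\xi(x,y))\prod_{j\in J_+}w_j(t_j)\cdot\big(A(1/t_k)+e_s(1/t_k)\tilde A(1/t_k)\big). \]
This is an analytic function of $y^2$ with value $A(0)Q(x)^sG_{\lambda,Y}(x)$ at $0$, plus $(\tilde A(0)G_{\lambda,Y}(x)+o(1))e_s(y^2)$. Comparison with \eqref{3:asy} gives
\[ f=A(0)\,G_{\lambda,Y},\qquad c_s\,Tf=\tilde A(0)\,G_{\lambda,Y}. \]
Thus $A(0)\ne0$ and $X=\{G_{\lambda,Y}:Y\in\cY_\ell\}$. With $A(0)=1$ we obtain $\mu=\kappa/c_s$, \eqref{4:eigen} and \eqref{4:ext}.

\emph{Step 4: all eigenvalues occur.} If a pair $(\ell,\lambda)$ did not arise from any space $X$, then $G_{\lambda,Y}$ would be a nonzero element of $\cH$ orthogonal to every $X$, by Lemma \ref{4:l1}. This is impossible.
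\end{proof}

The external harmonics are the boundary values of \eqref{4:ext} on the other side of $\partial D$. This leads to their integral representation.

\begin{thm}\label{4:t2}
Each $H_{\lambda,Y}$ extends analytically to $\R^n\setminus\bar D$, and
\begin{equation}\label{4:integral}
H_{\lambda,Y}(x)=\gamma\int_D\frac{Q(x')^s\,G_{\lambda,Y}(x')}{|x-x'|^{n+2s}}\,dx',\qquad x\notin\bar D .
\end{equation}
\end{thm}
\begin{proof}
Let $x\notin \bar D$ be a point whose coordinates are defined, and let $z=\xi(x,y)/y$. Since $Q(x)<0$, the large root of \eqref{4:poly} is now $t_0$. As $y\to0$ we have $y^2t_0\to Q(x)$, and the other roots tend to the coordinates of $x$. Multiply \eqref{4:ext} by $y^{-s-n/2}$ and let $y\to0$. By \eqref{3:CS}, the left-hand side tends to the right-hand side of \eqref{4:integral}. By \eqref{4:w0}, the right-hand side tends to $H_{\lambda,Y}(x)$. The integral provides the analytic extension.
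\end{proof}

\section{Expansion of the Green function and the Poisson kernel in cyclidic harmonics}\label{expansion}
All sums in this section extend over the system of harmonics, in any order. The norms are given by \eqref{4:norm}.

\begin{thm}\label{5:t1}
Let $s>0$ and $g\in\cH$. The solution $u\in\tH^s$ of \eqref{1:Dirichlet} is
\begin{equation}\label{5:solution}
u=c_s\,Q_+^s\sum\frac{(g,G_{\lambda,Y})}{\kappa_{\ell,\lambda}\|G_{\lambda,Y}\|^2}\,G_{\lambda,Y},
\end{equation}
with convergence in $H^s(\R^n)$. If $g\in C^\infty(\bar D)$, the sum converges in $C^\infty(\bar D)$. The Green function, as a distribution on $D\times D$, is
\begin{equation}\label{5:Green}
\mathcal G_D(x,x')=c_s\,Q(x)^sQ(x')^s\sum\frac{G_{\lambda,Y}(x)G_{\lambda,Y}(x')}{\kappa_{\ell,\lambda}\|G_{\lambda,Y}\|^2}.
\end{equation}
\end{thm}
\begin{proof}
The map $g\mapsto u=Q_+^sSg$ from the proof of Lemma \ref{3:l1} is bounded from $\cH$ to $\tH^s$. By Theorem \ref{4:t1}, the internal harmonics form an orthogonal basis of eigenfunctions of $S$, with eigenvalues $c_s/\kappa_{\ell,\lambda}$. This gives \eqref{5:solution}. For smooth $g$ we apply Lemma \ref{3:l1} to $Sg$. The spectral expansion of the compact operator $S$ converges in operator norm, which gives \eqref{5:Green}.
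\end{proof}

For $0<s<1$ consider the stable process with generator $-(-\Delta)^s$, started at $x\in D$. Its jump intensity is $-\gamma c_s^{-1}|x-x'|^{-n-2s}$. Its position at the first exit from $D$ has the density
\begin{equation}\label{5:IW}
\mathcal P_D(x,x')=-\frac{\gamma}{c_s}\int_D\frac{\mathcal G_D(x,x'')}{|x''-x'|^{n+2s}}\,dx'',\qquad x'\notin\bar D;
\end{equation}
see \cite{IW}, and \cite{Bogdan} for the absence of mass on $\partial D$.

\begin{thm}\label{5:t2}
Let $x\in D$ and $x'\notin\bar D$. For every $s>0$,
\begin{equation}\label{5:kernel}
\frac{\gamma}{|x-x'|^{n+2s}}=\sum\frac{G_{\lambda,Y}(x)H_{\lambda,Y}(x')}{\|G_{\lambda,Y}\|^2},
\end{equation}
and for $0<s<1$,
\begin{equation}\label{5:Poisson}
\mathcal P_D(x,x')=Q(x)^s\sum\frac{G_{\lambda,Y}(x)H_{\lambda,Y}(x')}{|\kappa_{\ell,\lambda}|\,\|G_{\lambda,Y}\|^2}.
\end{equation}
For fixed $x'$ both sums converge in $C^\infty(\bar D)$.
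\end{thm}
\begin{proof}
The function $g(x):=\gamma|x-x'|^{-n-2s}$ lies in $C^\infty(\bar D)$, and $(g,G_{\lambda,Y})=H_{\lambda,Y}(x')$ by Theorem \ref{4:t2}. Lemma \ref{3:l1} and Theorem \ref{4:t1} give \eqref{5:kernel}. For $0<s<1$ both $c_s$ and $\kappa_{\ell,\lambda}$ are negative, so \eqref{5:IW} and Theorem \ref{5:t1} give \eqref{5:Poisson}.
\end{proof}

Exterior problems reduce to this case. If $x_0\in D$, then $\tilde Q(x):=-|x|^4Q(x_0+x/|x|^2)$ satisfies the assumptions of Section 2, and the inversion maps $\{\tilde Q>0\}\setminus\{0\}$ onto $\R^n\setminus\bar D$. Since points are polar, the Kelvin transformation \cite{BZ} turns \eqref{5:Poisson} for $\tilde Q$ into the distribution of the first entrance into $D$.

\section{Spherical shells, solid tori and pairs of balls}\label{shells}
Let $1\le d\le n$ and $R>1$. Write $x=(\bar x,\hat x)\in\R^d\times\R^{n-d}$, and take
\[ Q(x)=R^2|\bar x|^2-\tfrac14(1+|x|^2)^2 . \]
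Then
\[ D=\big\{x:(|\bar x|-R)^2+|\hat x|^2<R^2-1\big\}. \]
For $d=n$ this is a spherical shell, and every ratio of the radii occurs. For $1<d<n$ it is a solid torus. For $d=1$ it is a pair of balls, and every pair of balls with disjoint closures is a M\"obius image of such a set.

In terms of $\hat z$, $\frac12(z_0-z_{n+1})$, $\bar z$ and the timelike coordinate $\frac12(z_0+z_{n+1})$, the Lorentz form and $Q$ are both diagonal. We are in case (a) of Lemma \ref{2:l1}, with
\[ b_1=0,\quad n_1=n+1-d,\qquad b_*=1,\qquad b_2=R^2,\quad n_2=d,\qquad J=\{0,2\}. \]
The only zero of $\Phi(t,\xi(x))$ is
\[ \tau(x)=\frac{R^2}{Q(x)}\Big(|\bar x|^2-\tfrac14(1+|x|^2)^2\Big), \]
and \eqref{4:Fuchs} is Heun's equation
\begin{multline}\label{6:Heun}
w''+\Big(\frac{2\ell_1+n+1-d}{2t}+\frac1{2(t-1)}+\frac{2\ell_2+d}{2(t-R^2)}\Big)w'\\
+\frac{(\nu^2-\frac14s^2)t+\lambda_0}{t(t-1)(t-R^2)}\,w=0 .
\end{multline}
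The numbers $\lambda_0$ are the eigenvalues of an ordinary Sturm--Liouville problem on $(-\infty,0)$: the solution $w_0$ must be analytic at $0$ and satisfy \eqref{4:w0}. The solution $w_2$ which is analytic at $R^2$ determines $\kappa$ through \eqref{4:wk}. Theorems \ref{5:t1} and \ref{5:t2} hold with
\begin{align*}
G(x)&=Q(x)^{-\nu-s/2}\,Y_1\big(\hat x,\tfrac12(1-|x|^2)\big)\,Y_2(\bar x)\,w_0(\tau(x)),\\
H(x)&=|Q(x)|^{-\nu-s/2}\,Y_1\big(\hat x,\tfrac12(1-|x|^2)\big)\,Y_2(\bar x)\,w_2(\tau(x)).
\end{align*}
For the shell, $Y_1$ is a multiple of $1$ or of $1-|x|^2$, and $Y_2$ is a solid spherical harmonic on $\R^n$.

\section{The Martin kernel of a circular cone}\label{cones}
Let $0<s<1$, $0<|a|<1$, and $C:=\{x\in\R^n:x_1>a|x|\}$. The Martin kernel $M$ of $C$ with pole at infinity is, up to a constant factor, the unique continuous function which is positive and $s$-harmonic in $C$ and zero elsewhere. It is homogeneous of a degree $\beta\in(0,2s)$, and the exit time from $C$ has a finite moment of order $r>0$ exactly when $r<\beta/(2s)$; see \cite{BB}.

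We use the following characterization \cite[Section 1]{TTV}. Let $S^n_+$ be the hemisphere $|x|^2+y^2=1$, $y>0$. Then $\Lambda:=\beta(\beta+n-2s)$ is the minimum of
\begin{equation}\label{7:Rayleigh}
\int_{S^n_+}y^{1-2s}|\nabla\psi|^2\Big/\int_{S^n_+}y^{1-2s}\psi^2
\end{equation}
over all $\psi\ne0$ in the weighted space $H^1$ whose trace on $y=0$ vanishes outside $C$. The minimizer is unique up to a factor, and its trace is a multiple of $M$.

\begin{thm}\label{7:t1}
There is exactly one pair $(\beta,h)\in(0,\infty)\times\R$ for which the equation with five regular singular points
\begin{equation}\label{7:Fuchs}
w''+\Big(\frac{2(1-s)t}{t^2-a^2}+\frac{(n-1)t}{t^2-1}\Big)w'+\frac{\beta(\beta+n-2s)t^2-h}{(t^2-a^2)(1-t^2)}\,w=0
\end{equation}
has a solution $w(t)=|t+a|^sg(t)$ with $g$ analytic and positive on $[-1,|a|]$. This $\beta$ is the degree of $M$, and, up to a constant factor,
\begin{equation}\label{7:Martin}
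M(x)=|x|^{\beta-s}\,(x_1-a|x|)^s\,g(-x_1/|x|),\qquad x\in C .
\end{equation}
\end{thm}
\begin{proof}
Write $x=(x_1,\hat x)$. We use the sphero-conal coordinates $t_1\in U_1:=(-1,-|a|)$, $t_2\in U_2:=(-|a|,|a|)$ given by
\[ x_1=-\frac{t_1t_2}a,\quad |\hat x|^2=\frac{(1-t_1^2)(1-t_2^2)}{1-a^2},\quad y^2=\frac{(t_1^2-a^2)(a^2-t_2^2)}{a^2(1-a^2)} . \]
On the equator $y=0$, the cap $x_1\ge a$ is the set where one coordinate equals $a$, and the other coordinate then equals $-x_1$. The cap $x_1\le a$ is the set where one coordinate equals $-a$. Set
\[ \rho(t):=|t^2-a^2|,\qquad p(t):=(1-t^2)\rho(t),\qquad m(t):=\rho(t)^{-s}(1-t^2)^{(n-3)/2}. \]
The metric in the variables $(x_1,|\hat x|,y)$ is $(\rho(t_1)+\rho(t_2))\sum_j dt_j^2/p(t_j)$. So, if $\psi$ depends only on $t_1,t_2$, then $\int y^{1-2s}(|\nabla\psi|^2-\Lambda\psi^2)$ is a fixed positive multiple of
\begin{equation}\label{7:form}
\sum_{j=1}^2\int_{U_1}\!\int_{U_2}\Big(p(t_j)\Big(\frac{\partial\psi}{\partial t_j}\Big)^2-\Lambda\rho(t_j)\psi^2\Big)m(t_1)m(t_2)\,dt_2\,dt_1 .
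\end{equation}

Let $h_j$ be the infimum of $\int_{U_j}(pw'^2-\Lambda\rho w^2)m\big/\int_{U_j}w^2m$, subject to $w(-a)=0$ when $-a$ is an end point of $U_j$. Near $\pm a$ both $m$ and $1/(pm)$ are integrable. Near $-1$ the substitution $t=-\cos\theta$ gives weights comparable to those for radial functions in dimension $n-1$. So the form domain embeds compactly in $L^2(m\,dt)$, and the infimum is attained by a function $w_j$ which is positive in $U_j$. Its Euler equation is \eqref{7:Fuchs}, with $h=\Lambda a^2-h_1$ for $j=1$ and $h=\Lambda a^2+h_2$ for $j=2$. The exponents at $\pm a$ are $0$ and $s$. The constraint selects the exponent $s$ at $-a$, and the natural condition $pmw'\to0$ selects the exponent $0$ at $a$. At $-1$ the function $w_1$ is analytic, by the natural condition if $n=2$ and by finiteness of the energy if $n\ge3$.

The product $w_1(t_1)w_2(t_2)$ is smooth on $S^n_+$ and admissible in \eqref{7:Rayleigh}, so \eqref{7:form} gives $h_1+h_2\ge0$. On the other hand, the minimizer $\psi$ of \eqref{7:Rayleigh} depends only on $t_1,t_2$, by uniqueness. Its restrictions to almost all coordinate lines are admissible in the one-dimensional problems. Since $-a$ is an end point of $U_2$, Poincar\'e's inequality on $U_2$ shows that $\iint\psi^2m(t_1)m(t_2)$ is finite. As \eqref{7:form} vanishes for $\psi$, we get $h_1+h_2\le0$.

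Thus $h_1+h_2=0$. Consequently $w_1w_2$ minimizes \eqref{7:Rayleigh}, and $w_1$, $w_2$ solve the same equation \eqref{7:Fuchs}. They are Frobenius solutions with the same exponent at the common end point $-|a|$. After one of them is multiplied by a positive constant, they are therefore restrictions of a single function $w=|t+a|^sg$ of the required form. The trace of $w(t_1)w(t_2)$ on the cap $x_1>a$ is $w(a)w(-x_1)$. This proves \eqref{7:Martin}.

Finally, let $(\tilde\beta,\tilde h)$ be another pair with the stated property, with solution $\tilde w$ and $\tilde\Lambda=\tilde\beta(\tilde\beta+n-2s)$. The Wronskian $pm(w\tilde w'-w'\tilde w)$ tends to zero at $-1$ and at $\pm a$. Hence
\[ \int_{U_j}\big((\Lambda-\tilde\Lambda)t^2-(h-\tilde h)\big)w\tilde w\,m\,dt=0,\qquad j=1,2 . \]
Since $w\tilde w>0$, the first factor, which is an affine function of $t^2$, vanishes at some $t^2>a^2$ and at some $t^2<a^2$. So $\tilde\Lambda=\Lambda$ and $\tilde h=h$, and therefore $\tilde\beta=\beta$.
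\end{proof}

\begin{thebibliography}{99}
\bibitem{AJS} N.~Abatangelo, S.~Jarohs and A.~Salda\~na, Fractional Laplacians on ellipsoids, \emph{Math. Eng.} 3 (2021).
\bibitem{BB} R.~Ba\~nuelos and K.~Bogdan, Symmetric stable processes in cones, \emph{Potential Anal.} 21 (2004).
\bibitem{BCV} L.~Bi, H.~S. Cohl and H.~Volkmer, Expansion for a fundamental solution of Laplace's equation in flat-ring cyclide coordinates, \emph{SIGMA} 18 (2022).
\bibitem{BGR} R.~M. Blumenthal, R.~K. Getoor and D.~B. Ray, On the distribution of first hits for the symmetric stable processes, \emph{Trans. Amer. Math. Soc.} 99 (1961).
\bibitem{Bocher} M.~B\^ocher, \emph{Ueber die Reihenentwickelungen der Potentialtheorie}, Teubner, 1894.
\bibitem{Bogdan} K.~Bogdan, The boundary Harnack principle for the fractional Laplacian, \emph{Studia Math.} 123 (1997).
\bibitem{BSS} K.~Bogdan, B.~Siudeja and A.~St\'os, Martin kernel for fractional Laplacian in narrow cones, arXiv:1403.6581.
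\bibitem{BZ} K.~Bogdan and T.~\.Zak, On Kelvin transformation, \emph{J. Theoret. Probab.} 19 (2006).
\bibitem{Boggio} T.~Boggio, Sulle funzioni di Green d'ordine $m$, \emph{Rend. Circ. Mat. Palermo} 20 (1905).
\bibitem{Branson} T.~P. Branson, Sharp inequalities, the functional determinant, and the complementary series, \emph{Trans. Amer. Math. Soc.} 347 (1995).
\bibitem{BMR} T.~Byczkowski, J.~Ma{\l}ecki and M.~Ryznar, Hitting half-spaces by Bessel--Brownian diffusions, \emph{Potential Anal.} 33 (2010).
\bibitem{CS} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007).
\bibitem{CV} H.~S. Cohl and H.~Volkmer, Expansions for a fundamental solution of Laplace's equation on $\R^3$ in 5-cyclidic harmonics, arXiv preprint, November 2013.
\bibitem{DeBlassie} R.~D. DeBlassie, The first exit time of a two-dimensional symmetric stable process from a wedge, \emph{Ann. Probab.} 18 (1990).
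\bibitem{DG} S.~Dipierro and H.-C. Grunau, Boggio's formula for fractional polyharmonic Dirichlet problems, \emph{Ann. Mat. Pura Appl.} 196 (2017).
\bibitem{DKK} B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki, Fractional Laplace operator and Meijer G-function, \emph{Constr. Approx.} 45 (2017).
\bibitem{Gaudin} M.~Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, \emph{J. Physique} 37 (1976).
\bibitem{GZ} C.~R. Graham and M.~Zworski, Scattering matrix in conformal geometry, \emph{Invent. Math.} 152 (2003).
\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{Grubb} G.~Grubb, Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators, \emph{Adv. Math.} 268 (2015).
\bibitem{IW} N.~Ikeda and S.~Watanabe, On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes, \emph{J. Math. Kyoto Univ.} 2 (1962).
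\bibitem{Kalnins} E.~G. Kalnins, \emph{Separation of Variables for Riemannian Spaces of Constant Curvature}, Longman, 1986.
\bibitem{KL} L.~Kraus and L.~M. Levine, Diffraction by an elliptic cone, \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{Kuznetsov} V.~B. Kuznetsov, Quadrics on real Riemannian spaces of constant curvature: separation of variables and connection with Gaudin magnet, \emph{J. Math. Phys.} 33 (1992).
\bibitem{Poole} E.~G.~C. Poole, Dirichlet's principle for a flat ring, \emph{Proc. London Math. Soc.} (2) 29 (1929).
\bibitem{Riesz} M.~Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938).
\bibitem{Rostovtsev} N.~A. Rostovtsev, On the theory of elasticity of a nonhomogeneous medium, \emph{J. Appl. Math. Mech.} 28 (1964).
\bibitem{Sklyanin} E.~K. Sklyanin, Separation of variables in the Gaudin model, \emph{J. Soviet Math.} 47 (1989).
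\bibitem{SP} D.~Slepian and H.~O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, \emph{Bell System Tech. J.} 40 (1961).
\bibitem{TTV} S.~Terracini, G.~Tortone and S.~Vita, On $s$-harmonic functions on cones, \emph{Anal. PDE} 11 (2018); arXiv:1705.03717.
\end{thebibliography}

\end{document}
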